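\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tr}{\mathfrak t}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A note on noise-induced diffusion for the quantum kicked rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
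\maketitle

\begin{abstract}
We prove that the quantum kicked rotor becomes diffusive when its kicks are perturbed by an arbitrarily weak independent noise, as predicted by Ott, Antonsen and Hanson in 1984. For every non-resonant period, every quasi-momentum and every initial state of finite energy, the energy after $n$ kicks, divided by $n$, converges in $L^1$ to a positive deterministic constant, and the rescaled momentum distribution converges in probability to a Gaussian. The mean kick strength is arbitrary, no Diophantine condition is needed, and the noise may act on the amplitude of the kicks alone. For a noise with two components, we also show that the diffusion constant tends to that of the noisy standard map in the semiclassical limit. The averaged dynamics has no spectral gap. The proof uses a change of phase that leads to an equation on a magnetic lattice, and a heat kernel bound for this equation that can be transferred to all initial states at once.
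\end{abstract}

\section{Introduction}

The subject of this note is the long-time behavior of the randomly kicked quantum rotor
\begin{equation}\label{rotor}
\psi_n=FV_n\psi_{n-1},\qquad F=e^{-i\tau(P+\beta)^2/2},\qquad V_n=e^{-iK_n\cdot a(\theta)},
\end{equation}
where $\psi_n\in L^2(\T)$, $\T=\R/2\pi\Z$, and $P=-i\partial_\theta$. The period $\tau>0$ plays the role of the Planck constant, $\beta\in\R$ is the quasi-momentum, and the $K_n$ are independent and identically distributed in $\R^d$. We consider two kinds of noise. In the first one, $d=1$ and $a(\theta)=\cos\theta$, so that only the amplitude of the kicks fluctuates. In the second one, $d=2$ and $a(\theta)=(\cos\theta,\sin\theta)$, so that their phase fluctuates as well.

When $K_n$ is a constant, \eqref{rotor} is the quantized standard map, a basic model of quantum chaos; see \cite{BCGZ} for a recent review. For strong kicks, the classical energy is observed to grow linearly in time, while the quantum energy saturates \cite{CCIF}. This dynamical localization is attributed to the phases $\tau(m+\beta)^2/2$, which act on the momentum lattice like a random potential \cite{FGP}. Bourgain proved it for weak kicks and most values of the parameters \cite{Bou}. In 1984, Ott, Antonsen and Hanson \cite{OAH} argued that a small noise in the kicks destroys localization and restores the law
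\begin{equation}\label{law}
\E\|P\psi_n\|^2\sim Dn,\qquad 0<D<\infty .
\end{equation}
They also predicted that for weak noise $D$ is of the order of the variance of the noise times the square of the localization length, and that the classical diffusion constant is recovered in the semiclassical regime. This picture was developed in \cite{Coh,SL} and observed with cold atoms \cite{KOSR,SMOR,WRH}. The arguments for it are perturbative or use a random phase approximation. If $\E K_n=0$, then \eqref{law} is easy, because the momentum increments are uncorrelated. In the case of interest $\E K_n\neq0$, we know of no proof of \eqref{law} for a non-resonant period.

The closest rigorous results are the following. Guarneri \cite{Gua} proved that the energy of a rotor kicked at random times is unbounded. Erdo\u{g}an, Killip and Schlag \cite{EKS} found a growth like $t^{1/2}$ for a rotor with a weak Markovian forcing in continuous time. Diffusion in the mean is known for lattice Schr\"odinger equations with a Markovian potential \cite{KS}, even in the presence of static disorder \cite{Sch}. In these two works the noise distinguishes any two sites uniformly, which produces a spectral gap, and the static disorder is averaged. Diffusion is also known for quantum walks driven by the same noise at all sites \cite{AVWW,Joy}, where translation invariance reduces the problem to finite matrices.

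The model \eqref{rotor} has neither structure. It contains one or two random numbers per time step, $F$ breaks the translation invariance of the momentum lattice, and there is no static disorder to average. Moreover, the noise commutes with all functions of $\theta$, so that $e^{iq\theta}$ is almost conserved whenever $q\tau$ is close to $2\pi\Z$. When $d=1$, the symmetry $\theta\to-\theta$ produces a second family of slow modes.

We first remove the phases responsible for localization by setting $F^{-n}\psi_n=G_n\psi_0$. The unitary $G_n$ belongs to the irrational rotation algebra, and its Fourier coefficients solve a random evolution equation on $\Z^2$ with a constant magnetic field. We show that they spread over a box of size $n^{1/2}\times n^{3/2}$, with an upper bound of the right order on their whole covariance matrix. A bound on this matrix, unlike a bound on its diagonal, can be applied to every $\beta$ and every $\psi_0$, and this is why no small divisors appear. The limit theorem then follows from a homogenization argument.

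Several of the tools are adapted from the theory of classical diffusions. The heat kernel bound combines the Fourier splitting of Nash \cite{Nash}, a modified energy of hypocoercive type \cite{Vil}, and the exponential weights of Davies \cite{Dav}. Approximate correctors go back to Kipnis and Varadhan \cite{KV}, and forward and backward martingales to Lyons and Zheng \cite{LZ}. Correctors and Nash bounds were combined for doubly stochastic random walks in \cite{KT,Toth}. Deducing asymptotic invariance from a slow growth of entropy is an idea from random walks on groups \cite{KaV}. The rotation algebra was used for the kicked rotor in \cite{BV}.

Section \ref{prelim} introduces the algebraic setting, and the results are stated in section \ref{main}. The equation on the magnetic lattice is studied in section \ref{lattice}, and the theorems are proved in section \ref{back}. Three lemmas are proved in the appendix.

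\section{Preliminaries}\label{prelim}

\noindent\textbf{Notation.} Throughout, $\tau/\pi$ is irrational and $h=\tau/2$. We write $K,V$ for generic copies of $K_n,V_n$, and $\mu$ for the law of $K$. We set
\[
\bar K=\E K,\qquad \hat\mu(t)=\E e^{-iK\cdot t},\qquad a'=\partial_\theta a,\qquad U_n=FV_n\cdots FV_1 .
\]
The circle carries its normalized measure, and $\hat\psi(m)$ are the Fourier coefficients of $\psi$. Inner products are antilinear in the first argument. Unless otherwise stated, the constants $C,c>0$ depend only on $\tau$ and $\mu$.

\medskip
\noindent\textbf{The rotation algebra.} The unitaries $u=e^{i\theta}$ and $w=e^{i\tau(P+\beta)}$ satisfy $wu=e^{i\tau}uw$. For $g=(m,k)\in\Z^2$, let $W(g)=e^{ihmk}u^mw^k$. Then
\begin{equation}\label{weyl}
W(g)^*=W(-g),\qquad W(g)W(g')=e^{ih(km'-mk')}W(g+g').
\end{equation}
Let $\cP$ be the linear span of the $W(g)$, and $\cA$ its closure for the operator norm $\|\cdot\|$. We recall that any two unitaries with the above commutation relation generate a copy of $\cA$, and that $\cA$ has a faithful tracial state $\tr$ with $\tr(W(g))=0$ for $g\ne0$; see \cite[Chapter VI]{Dvd}. We use the trace-preserving automorphisms
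\[
\Theta W(m,k)=W(m,k+m),\qquad \sigma W(g)=W(-g),\qquad \alpha_sW(g)=e^{is\cdot g}W(g)\quad(s\in\R^2).
\]
One checks on $u$ and $w$ that $\Theta X=F^*XF$ and $\alpha_{(\xi,0)}X=e^{i\xi P}Xe^{-i\xi P}$.

Set $\|X\|_q=\tr(|X|^q)^{1/q}$. The completion $\fH$ of $\cA$ for $\|\cdot\|_2$ is identified with $\ell^2(\Z^2)$ through the coefficients $X(g)=\tr(W(g)^*X)$. The above automorphisms are unitary on $\fH$, and multiplications by $u$ and $w$ are magnetic translations. A \emph{row} of $\Z^2$ is obtained by fixing $k$, and a \emph{column} by fixing $m$. A \emph{formal series} is an arbitrary function on $\Z^2$. It can be multiplied on both sides by elements of $\cP$.

\medskip
\noindent\textbf{Commutators.} Let $\fS$ be the space of Hilbert--Schmidt operators on $\fH$, whose norm is also written $\|\cdot\|_2$. We let $\cA$ act on $\fH$ by left multiplication, so that elements of $\fS$, like those of $\fH$, can be multiplied on both sides by elements of $\cA$. Let $b=a(\tau(P+\beta))$. On either space, define
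\[
AX=[a,X],\qquad BX=[b,X],\qquad \nabla X=(AX,BX),
\]
\[
T_1X=X-uXu^*,\quad T_2X=X-wXw^*,\qquad S_1X=X-uXu,\quad S_2X=X-wXw,
\]
and $T=(T_1,T_2)$, $S=(S_1,S_2)$. Clearly $\|\nabla X\|_2\le C\|TX\|_2$. The $d$ components of $A$ are commuting self-adjoint operators with joint spectrum in $\{|t|\le2\}$, and $VXV^*=e^{-iK\cdot A}X$. If the row $k$ of $X\in\fH$ is identified with $\sum_mX(m,k)e^{im\vartheta}$, then by \eqref{weyl}
\begin{equation}\label{row}
A\ \text{ acts on the row $k$ as the multiplication by }-2\sin(hk)\,a'(\vartheta).
\end{equation}

The next two lemmas are proved in the appendix. The second one separates the two families of slow modes.

\begin{lemma}\label{alg}
Let $\cB\subset\cP$ be the unital algebra generated by the components of $a$ and $b$. It is also generated by those of $a$ and $\Theta a$, and by those of $a$ and $\Theta^{-1}a$. The components of $a'$ are finite sums of commutators $[x,y]$ with $x\in\cB$, $y\in\cP$.
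\end{lemma}

By the Leibniz rule, it follows that for $x\in\cB$ and for both signs,
\begin{equation}\label{leib}
\|[x,X]\|_2\le C_x\|\nabla X\|_2,\qquad \|\nabla X\|_2\le C\|AX\|_2+C\|[\Theta^{\pm1}a,X]\|_2 .
\end{equation}

\begin{lemma}\label{split}
Every $X$ in $\fH$ or $\fS$ can be written $X=X'+X''$, with $X''=0$ if $d=2$, and
\begin{equation}\label{spl}
\|X'\|_2+\|X''\|_2\le C\|X\|_2,\qquad \|TX'\|_2+\|SX''\|_2\le C\|\nabla X\|_2 .
\end{equation}
The decomposition and the second inequality also hold for formal series. Moreover, in $\fH$ and in $\fS$,
\begin{equation}\label{sector}
|\langle Y,AX\rangle|\le C\|\nabla X\|_2\|\nabla Y\|_2 .
\end{equation}
\end{lemma}

\section{Main result}\label{main}

We make the following assumption.

\medskip
\noindent\textbf{H}: The number $\tau/\pi$ is irrational, $\E e^{\lambda|K|}<\infty$ for all $\lambda>0$, and $|\hat\mu(t)|<1$ for $0<|t|\le4$.

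\begin{theorem}\label{th1}
Assume \textbf{H}. There is a constant $D$, depending only on $\tau$ and $\mu$, with
\[
0<\tfrac12\E|K-\bar K|^2\le D<\infty,
\]
such that the following holds for every $\beta\in\R$ and every unit vector $\psi_0\in L^2(\T)$.

\noindent(i) For all $n\ge1$ and $m\in\Z$,
\[
\E|\hat\psi_n(m)|^2\le\frac C{\sqrt n}\sum_{m'\in\Z}e^{-|m-m'|/\sqrt n}\,|\hat\psi_0(m')|^2 .
\]
(ii) If $\psi_0\in H^s(\T)$ with $s\ge0$, and if $f$ is continuous with $\sup_x(1+|x|)^{-2s}|f(x)|<\infty$, then
\[
\lim_{n\to\infty}\E\,\Big|\sum_{m\in\Z}f\Big(\frac m{\sqrt n}\Big)|\hat\psi_n(m)|^2-\int_\R f(x)\,\frac{e^{-x^2/(2D)}}{\sqrt{2\pi D}}\,dx\Big|=0 .
\]
In particular, $\E\big|n^{-1}\|P\psi_n\|^2-D\big|\to0$ for $\psi_0\in H^1(\T)$, and \eqref{law} holds.
\end{theorem}

The condition on $\hat\mu$ holds for every law with a density. When $d=1$, it holds as soon as the support of $\mu$ contains two distinct points at a distance less than $\pi/2$. It also holds for $K=K_0+\eps\mathsf K$ and all small $\eps>0$, whenever $\mathsf K$ has an invertible covariance matrix. Note that the expectation in (ii) is outside the absolute value, so that the Gaussian profile is seen in a typical realization of the noise.

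Our second result describes $D$ in two regimes.

\begin{theorem}\label{th2}
Let $\mathsf K$ be a random vector of $\R^d$ with all exponential moments finite.

\noindent(i) Let $K=K_0+\eps\mathsf K$, where $\mathsf K$ is centered with invertible covariance. Let $\psi^0_n$ be the solution of \eqref{rotor} for $\eps=0$ and $\psi_0=1$, and assume localization in the form
\[
\ell^2:=\sup_n\frac\tau{2\pi}\int_0^{2\pi/\tau}\|P\psi_n^0\|^2\,d\beta<\infty .
\]
Then $c\,\eps^2\le D\le C\eps^2(1+\ell^2)$ for $0<\eps\le\eps_0$, where $c,C,\eps_0$ depend only on the law of $\mathsf K$.

\noindent(ii) Let $d=2$ and $K=\mathsf K/\tau$, where $\limsup_{|t|\to\infty}|\E e^{i\mathsf K\cdot t}|<1$. Consider the noisy standard map
\[
I_n=I_{n-1}-\mathsf K_n\cdot a'(\theta_{n-1}),\qquad \theta_n=\theta_{n-1}+I_n,
\]
with $(\theta_0,I_0)$ uniform on $[0,2\pi)^2$ and independent of the noise. Then $D_{\rm cl}=\lim_n n^{-1}\E(I_n-I_0)^2$ exists, and $\tau^2D\to D_{\rm cl}$ as $\tau\to0$ with $\tau/\pi$ irrational.
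\end{theorem}

\begin{remark}
In Theorem \ref{th2}(ii), time goes to infinity before the Planck constant goes to zero. This is the order of limits in which localization separates the quantum and classical dynamics in the absence of noise. Part (i) is the analogue of a result of \cite{Sch} for the Anderson model.
\end{remark}

\begin{remark}
Some condition on $\tau$ is necessary. If $\tau=4\pi$ and $\beta=0$, then $F=1$ and the energy grows like $n^2$ when $\bar K\ne0$. We do not treat the other rational values of $\tau/\pi$. We also do not obtain almost sure convergence, nor a lower bound of order $\eps^2\ell^2$ in Theorem \ref{th2}(i).
\end{remark}

From now on we assume \textbf{H}. For an interval $I=(l,l+n]$ of positive integers, let
\[
G_I=\Theta^{l+n-1}(V_{l+n})\cdots\Theta^{l}(V_{l+1}),\qquad G_n=G_{(0,n]} .
\]
Then $U_n=F^nG_n$, and $G_n$, seen as a unit vector of $\fH=\ell^2(\Z^2)$, solves
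\begin{equation}\label{mag}
G_n=e^{-iK_n\cdot\Theta^{n-1}a}\,G_{n-1},\qquad G_0=1 .
\end{equation}
This equation involves neither $\beta$ nor $\psi_0$. In section \ref{lattice} we prove a heat kernel bound and a self-averaging property for \eqref{mag}, and we construct approximate correctors. In section \ref{back}, the correctors split the momentum into a forward martingale, which gives the Gaussian, and a small backward martingale, which is controlled by the heat kernel bound.

\section{The equation on the magnetic lattice}\label{lattice}

On $\fH$ and on $\fS$, let $M=\hat\mu(A)$, so that $MX=\E\,VXV^*$ and $M^*X=\E\,V^*XV$. By \textbf{H}, the covariance of $K$ is invertible, and $1-|\hat\mu(t)|^2\ge c|t|^2$ for $|t|\le2$. Also $\hat\mu(t)=1-i\bar K\cdot t+O(|t|^2)$. Together with \eqref{sector}, this gives
\begin{equation}\label{M}
\|X\|_2^2-\|MX\|_2^2\ge c\|AX\|_2^2,\qquad |\langle Y,(M-1)X\rangle|\le C\|\nabla X\|_2\|\nabla Y\|_2,
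\end{equation}
and the same bounds for $M^*$.

\subsection{Heat kernel bounds}

For a random vector $x$ of $\fH$, let
\[
N(x)=\big\|\,\E|x\rangle\langle x|\,\big\|_2^{1/2}\le(\E\|x\|_2^2)^{1/2}.
\]
This is a norm, since it is the Schatten $4$-norm of the map $f\mapsto\E(fx)$ from square integrable random variables to $\fH$. It is invariant under deterministic unitaries of $\fH$. In the next two lemmas, $I=(l,l+n]$, and $G$ denotes either $G_I$ or $G_I^*$.

\begin{lemma}\label{nash}
For $x\in\cA$, we have $N(Gx)\le Cn^{-1/2}\|x\|_4$.
\end{lemma}

\begin{proof}
Let $\|x\|_4=1$ and $G=G_I$. The vectors $x_j=\Theta^{1-l-j}(G_{(l,l+j]}x)$ satisfy $x_j=V_{l+j}\Theta^{-1}x_{j-1}$ and $\|x_j\|_4=1$. Hence $\varrho_j=\E|x_j\rangle\langle x_j|$ solves
\[
\varrho_{j+1}=M\Gamma\varrho_j,\qquad \Gamma X:=\Theta^{-1}X\Theta,
\]
and we must show that $\|\varrho_n\|_2\le C/n$. Set $e_j=\|A\Gamma\varrho_j\|_2^2=\|[\Theta a,\varrho_j]\|_2^2$. Since $A$ commutes with $M$, we have $\|A\varrho_j\|_2^2\le e_{j-1}$. By \eqref{leib} and \eqref{M},
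\begin{equation}\label{diss}
\|\nabla\varrho_j\|_2^2\le C(e_j+e_{j-1}),\qquad c\,e_j\le\|\varrho_j\|_2^2-\|\varrho_{j+1}\|_2^2 .
\end{equation}
Note also that $\|\nabla\Gamma X\|_2\le C\|\nabla X\|_2$.

\smallskip
\emph{Step 1: low frequencies.} The unitaries $1-T_1$ and $1-T_2$ of $\fS$ commute. Write them $e^{is_1}$ and $e^{is_2}$, with $s\in(-\pi,\pi]^2$. Let $Q_\delta$ and $Q^0_\delta$ be the spectral projections on $\{|s_1|,|s_2|\le\delta\}$ and $\{|s_1|\le\delta,\ |s_2|<\delta^3\}$. Then
\begin{equation}\label{bern}
\|(1-Q_\delta)X\|_2\le C\delta^{-1}\|TX\|_2,\qquad \|\nabla Q_\delta X\|_2\le C\delta\|X\|_2 .
\end{equation}
If $d=1$, let $\Sigma X=X\sigma$. This unitary involution commutes with $\nabla$, $M$ and $\Gamma$, and $\Sigma T\Sigma=S$. If $d=2$, let $\Sigma=1$. We claim that
\begin{align}
\|X\|_2&\le C\big(\|Q_\delta X\|_2+\|Q_\delta\Sigma X\|_2+\delta^{-1}\|\nabla X\|_2\big),\label{low1}\\
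\|(Q_{5\delta}-Q_\delta)X\|_2&\le C\delta^{-1}\|\nabla X\|_2+o(1)\|X\|_2\qquad(\delta\to0),\label{low2}\\
\|Q^0_\delta\varrho_j\|_2+\|Q_\delta^0\Sigma\varrho_j\|_2&\le C\delta^2 .\label{low3}
\end{align}
By \eqref{spl} and \eqref{bern},
\[
\|X-Q_\delta X'-\Sigma Q_\delta\Sigma X''\|_2\le C\delta^{-1}\|\nabla X\|_2 .
\]
Taking the inner product with $X$ gives \eqref{low1}. For \eqref{low2}, it remains to see that $\|Q_\delta\Sigma Q_\delta\|\to0$ when $d=1$. Let $X,Y$ be unit vectors in the ranges of $Q_\delta$ and $\Sigma Q_\delta$. The unitary $\mathsf W=1-S_2$ shifts $s_1$ by $-2\tau$, and $\|\mathsf WY-Y\|_2\le\delta$. Given $J$, the vectors $\mathsf W^jX$, $0\le j<J$, are therefore orthonormal when $\delta$ is small, and $|\langle Y,\mathsf W^jX\rangle-\langle Y,X\rangle|\le J\delta$. Bessel's inequality gives $|\langle Y,X\rangle|\le J^{-1/2}+J\delta$, as required.

For \eqref{low3}, let $X=|y\rangle\langle z|$ with $y,z\in\cA$. The Fourier coefficients of its spectral measure in $s$ are
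\[
\langle X,W(g)XW(g)^*\rangle=\tr(W(g)yy^*)\,\overline{\tr(W(g)zz^*)} .
\]
Their $\ell^1$ norm is at most $\|yy^*\|_2\|zz^*\|_2=\|y\|_4^2\|z\|_4^2$. The spectral measure thus has a bounded density, and $\|Q^0_\delta X\|_2\le C\delta^2\|y\|_4\|z\|_4$. Take $y=x_j$ and $z=x_j$ or $\sigma x_j$, and average.

\smallskip
\emph{Step 2: a modified energy.} Since $\Theta u=e^{ih}uw$ and $\Theta w=w$, we have $\Gamma^*\phi(s)\Gamma=\phi(s_1+s_2,s_2)$ for bounded functions $\phi$ on the torus. Let $\Lambda$ be $1$-Lipschitz and supported in $[-4,4]$, with $\Lambda(t)=t$ on $[-2,2]$. For small $\delta$, take
\[
\phi(s)=\frac{\delta^3}{s_2}\,\Lambda\Big(\frac{s_1}\delta\Big)\,\mathbf 1_{\delta^3\le|s_2|\le\delta},\qquad
H_j=\langle\varrho_j,\phi\varrho_j\rangle+\langle\Sigma\varrho_j,\phi\Sigma\varrho_j\rangle .
\]
Then $|\phi|\le2$, $\phi=\phi Q_{4\delta}$, and
\[
\Gamma^*\phi\Gamma-\phi\ge\delta^2\big(Q_\delta-Q^0_\delta-(Q_{5\delta}-Q_\delta)\big).
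\]
By \eqref{M} and \eqref{bern}, $\|Q_{4\delta}(M-1)\Gamma X\|_2\le C\delta\|\nabla X\|_2$. We apply these bounds to $\varrho_j$ and $\Sigma\varrho_j$, which solve the same recursion. With \eqref{low1}--\eqref{low3}, we find for $\delta\le\delta_0$
\[
H_{j+1}-H_j\ge c\delta^2\|\varrho_j\|_2^2-C\|\nabla\varrho_j\|_2^2-C\delta^6-C\delta\|\varrho_j\|_2\|\nabla\varrho_j\|_2 .
\]
The last term is absorbed by Young's inequality. Sum over $n<j\le2n$. By \eqref{diss} and the monotonicity of $\|\varrho_j\|_2$,
\[
n\delta^2\|\varrho_{2n}\|_2^2\le C\|\varrho_n\|_2^2+Cn\delta^6 .
\]
Choose $\delta^2=8C/n$. For $n$ large we get $\|\varrho_{2n}\|_2^2\le\frac18\|\varrho_n\|_2^2+C'n^{-2}$. Since $\|\varrho_j\|_2\le1$, the sequence $n^2\|\varrho_n\|_2^2$ is bounded along powers of two, and then for all $n$ by monotonicity.

For $G=G_I^*$, the kicks act in the reverse order. The proof is the same, with $K,\Gamma,\phi$ replaced by $-K,\Gamma^{-1},-\phi$.
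\end{proof}

The map $z\mapsto\alpha_z(G)$ extends to an entire function on $\mathbb C^2$. Indeed, $\alpha_z$ replaces $V_j(\theta)$ by $V_j(\theta+z_1+(j-1)z_2)$ in the product $G_I$. We set $[z]_I=\max_{j\in I}|\operatorname{Im}(z_1+(j-1)z_2)|$.

\begin{lemma}\label{weights}
(i) If $[z]_I\le4n^{-1/2}$, and if $x$ is a random element of $\cA$ independent of $(K_j)_{j\in I}$, then $N(\alpha_z(G)x)\le CN(x)$.

\noindent(ii) If $[z]_I\le n^{-1/2}$ and $x\in\cA$, then $N(\alpha_z(G)x)\le Cn^{-1/2}\|x\|_4$.
\end{lemma}

\begin{proof}
Applying $\alpha_{-\operatorname{Re}z}$, we may assume that $z$ is purely imaginary. For the same reason, Lemma \ref{nash} holds for $\alpha_s(G)$ when $s$ is real.

(i) As before we treat $G=G_I$, the other case being identical. The recursion becomes $\varrho_{j+1}=\E\,V_\lambda XV_\lambda^*$, where $X=\Gamma\varrho_j$, $\lambda=\lambda_j$ is real with $|\lambda|\le4n^{-1/2}$, and
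\[
V_\lambda=V(\theta+i\lambda)=\big(1+\lambda K\cdot a'+O(\lambda^2e^{C|K|})\big)V .
\]
Since $\|VXV^*-X\|_2\le|K|\,\|AX\|_2$ and $X=X^*$, we obtain
\[
\|\varrho_{j+1}\|_2^2\le\|MX\|_2^2+4\lambda\Tr(\bar K\cdot a'X^2)+C|\lambda|\,\|AX\|_2\|X\|_2+C\lambda^2\|X\|_2^2 .
\]
By Lemma \ref{alg}, the trace is a sum of terms $\Tr([y,y']X^2)=\Tr(y'[X^2,y])$ with $y\in\cB$. It is therefore bounded by $C\|X\|_2\|\nabla X\|_2$. The first bound in \eqref{diss} remains true, with $e_{-1}=\|\varrho_0\|_2^2$, because $V_\lambda$ commutes with $a$. By \eqref{M} and Young's inequality,
\[
\|\varrho_{j+1}\|_2^2+\tfrac c2e_j\le(1+C/n)\big(\|\varrho_j\|_2^2+\tfrac c2e_{j-1}\big),
\]
and (i) follows.

(ii) Let $C_{\bar n}$ be the best constant in (ii) over all intervals of length at most $\bar n$. It is finite by the moment assumption. For $2\le n\le\bar n$, write $G=G''G'$, where $G'$ consists of the $\lfloor n/2\rfloor$ factors that act first. Let $\zeta_0=2^{-1/2}$ and
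\[
f(\zeta)=\alpha_{z(1-\zeta)/(1-\zeta_0)}(G'')\,\alpha_{z\zeta/\zeta_0}(G')\,x .
\]
This function is analytic and bounded for the norm $N$ on the strip $0\le\operatorname{Re}\zeta\le1$, and $f(\zeta_0)=\alpha_z(G)x$. Since $(1-\zeta_0)^{-1}<4$, part (i) applies to the left factor on the whole strip. If $\operatorname{Re}\zeta=0$, the parameter of $G'$ is real, and $N(f(\zeta))\le Cn^{-1/2}\|x\|_4$ by Lemma \ref{nash}. If $\operatorname{Re}\zeta=1$, this parameter is admissible in (ii), as $\sqrt2\,n^{-1/2}\le\lfloor n/2\rfloor^{-1/2}$. Hence $N(f(\zeta))\le CC_{\bar n}n^{-1/2}\|x\|_4$. The three lines theorem gives $C_{\bar n}\le\max(C_1,CC_{\bar n}^{\zeta_0})$, so that $C_{\bar n}$ is bounded.
\end{proof}

We say that a random element $Z$ of $\cA$ is \emph{dominated} by $\gamma:\Z^2\to[0,\infty)$ if
\[
\E|\langle y,Z\rangle|^2\le\sum_g\gamma(g)|y(g)|^2\qquad\text{for all }y\in\cP .
\]
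By expanding in an orthonormal basis, this implies that
\begin{equation}\label{transfer}
\E\Big\|\sum_gZ(g)\phi_g\Big\|^2\le\sum_g\gamma(g)\|\phi_g\|^2
\end{equation}
for any finite family $(\phi_g)$ in any Hilbert space. By Fatou's lemma, the same holds for bounded families when the coefficients of $Z$ are summable, as is the case for $G_n$.

\begin{proposition}\label{heat}
Let $|g|_n=|m|n^{-1/2}+|k|n^{-3/2}$. Then $G_n$ is dominated by $\gamma_n(g)=Cn^{-2}e^{-|g|_n}$.
\end{proposition}

\begin{proof}
Let $z=\frac i2(\pm n^{-1/2},\pm n^{-3/2})$. It suffices to prove that $\E|\langle y,\alpha_zG_n\rangle|^2\le Cn^{-2}\|y\|_2^2$ for the four choices of signs, and then to split $y$ among the four quadrants. This bound is clear for $n=1$. For $n\ge2$, write $G_n=G_{I''}G_{I'}$, with both lengths at least $n/3$. For $\eps>0$, write $y^*=x'x''$, where
\[
x'=y^*(yy^*+\eps)^{-1/4},\qquad x''=(yy^*+\eps)^{1/4},\qquad \|x'\|_4^4,\ \|x''\|_4^4\le\|y\|_2^2+\eps .
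\]
By cyclicity of the trace, $\langle y,\alpha_zG_n\rangle=\langle\xi'',\xi'\rangle$, where $\xi'=\alpha_z(G_{I'})x'$ and $\xi''=\alpha_{\bar z}(G_{I''}^*)x''$ are independent. By Lemma \ref{weights}(ii),
\[
\E|\langle\xi'',\xi'\rangle|^2=\Tr\big(\E|\xi''\rangle\langle\xi''|\ \E|\xi'\rangle\langle\xi'|\big)\le N(\xi'')^2N(\xi')^2\le Cn^{-2}(\|y\|_2^2+\eps).
\]
Let $\eps\to0$.
\end{proof}

We record three consequences. For a random element $Z$ of $\cA$, let
\[
\|Z\|_{\rm c}^2=\|\E Z^*Z\|=\sup_{\|\psi\|=1}\E\|Z\psi\|^2 .
\]
Let $G_n^{(l)}$ be the part of the Fourier series of $G_n$ with $l\le|g|_n<l+1$. Taking for $\phi_g$ multiples of $W(g)\psi$ in \eqref{transfer}, we get
\begin{equation}\label{band}
\|G_n^{(l)}\|_{\rm c}\le Ce^{-l/4},\qquad \|\alpha_sG_n-G_n\|_{\rm c}\le C\big(n^{1/2}|s_1|+n^{3/2}|s_2|\big).
\end{equation}
Next, $G_n^*$ is also dominated by $\gamma_n$. For $Y\ge0$ in $\cA$, the choice $\phi_g=Y^{1/2}W(g)\psi$ gives $\E\,G_nYG_n^*\le\sum_g\gamma_n(g)W(g)^*YW(g)$. We have $\sum_g\gamma_n(g)\le C$. Moreover, $\sum_g\gamma_n(g)W(g)^*W(g')W(g)\to0$ for $g'\ne0$, since $\tau/\pi$ is irrational. Approximating $Y$ by elements of $\cP$, we obtain
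\begin{equation}\label{ergodic}
\limsup_{n\to\infty}\|\E\,G_nYG_n^*\|\le C\,\tr(Y).
\end{equation}

\subsection{Self-averaging}

For $\xi\in\R$, we write $\alpha=\alpha_{(\xi,0)}$ and
\[
\cJ_j(X)=U_j^*Xe^{i\xi P}U_je^{-i\xi P}=G_j^*\,\Theta^j(X)\,\alpha(G_j)\in\cA .
\]

\begin{proposition}\label{self}
Let $\xi=\xi_n\to0$, and let $X\in\cA$ with $\tr(X)=0$. Then, the supremum being over all states $\omega$ of $\cA$,
\[
\lim_{n\to\infty}\ \sup_\omega\ \frac1n\sum_{j=0}^{n-1}\E|\omega(\cJ_j(X))|^2=0 .
\]
\end{proposition}

\begin{proof}
The average is a convex and weak-$*$ continuous function of $\omega$, so it suffices to consider vector states. By polarization, it is enough to show that $n^{-1}\sum_{j<n}\E|\langle U_j\psi,Xe^{i\xi P}U_j\psi\rangle|^2\to0$ for any sequence of unit vectors $\psi=\psi^{(n)}$. By density, we may take $X=W(g)$ with $g\ne0$. On $L^2(\T)\otimes L^2(\T)$, let
\[
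R(K)=(FV)^{\otimes2},\qquad \rho_j=\E\,\big(|U_j\psi\rangle\langle U_j\psi|\big)^{\otimes2},\qquad \bar\rho_n=\frac1n\sum_{j<n}\rho_j .
\]

\emph{Step 1: asymptotic invariance.} Let $\Pi_l$ be the projection on the tensor square of the span of the vectors $F^nW(g)\psi$ with $|g|_n<l$. Its rank is at most $C(nl)^4$, and $\Tr\rho_n(1-\Pi_l)\le Ce^{-l/2}$ by \eqref{band}. The von Neumann entropy $\mathcal S(\rho_n)$ is bounded by the entropy of the diagonal of $\rho_n$ in a basis adapted to the $\Pi_l$. Hence $\mathcal S(\rho_n)\le C\log(1+n)$. Now $\rho_{j+1}=\E R\rho_jR^*$. The quantum Pinsker inequality $\mathcal S(\rho\,|\,\rho')\ge\frac12\|\rho-\rho'\|_1^2$, between the relative entropy and the trace norm \cite{OP}, gives
\[
\mathcal S(\rho_{j+1})-\mathcal S(\rho_j)=\E\,\mathcal S(R\rho_jR^*\,|\,\rho_{j+1})\ge\tfrac12\E\|R\rho_jR^*-\rho_{j+1}\|_1^2 .
\]
Summing over $j<n$, we find that $\E\|[R(K),\bar\rho_n]\|_1\to0$. The integrand is Lipschitz in $K$ uniformly in $n$, so it tends to zero at every point of $\operatorname{supp}\mu$.

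The bounded operators $y$ with $\|[y,\bar\rho_n]\|_1\to0$ form a $C^*$-algebra. It contains $R(K')^*R(K)=e^{-i(K-K')\cdot\mathbf a}$ for $K,K'\in\operatorname{supp}\mu$, where $\mathbf a=a\otimes1+1\otimes a$. Since $|\hat\mu(t)|<1$ for $0<|t|\le4$, these exponentials separate the points of the joint spectrum of $\mathbf a$. By the Stone--Weierstrass theorem, the algebra contains the components of $\mathbf a$, and therefore also $F\otimes F$.

\smallskip
\emph{Step 2: a discrete wave equation.} Along a free ultrafilter, define for $X,Y\in\cA$
\[
(X,Y)=\lim\Tr\big(\bar\rho_n\,(Xe^{i\xi P})^*\otimes Ye^{i\xi P}\big).
\]
This is a nonnegative Hermitian form. We must show that $\varphi(g)=(W(g),W(g))\in[0,1]$ vanishes for $g\ne0$. By Step 1, and since $\xi\to0$,
\[
(\Theta X,\Theta Y)=(X,Y),\qquad ([\cos\theta,X],Y)=(X,[\cos\theta,Y]).
\]
Fix $k\ne0$ and let $f_m=(-i)^mW(m,k)$, so that $[\cos\theta,f_m]=\sin(hk)(f_{m+1}+f_{m-1})$. Then $\kappa(m,m')=(f_m,f_{m'})$ satisfies
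\[
\kappa(m+1,m')+\kappa(m-1,m')=\kappa(m,m'+1)+\kappa(m,m'-1).
\]
For $m+m'$ even, $\kappa$ is thus the sum of a function of $m+m'$ and a function of $m-m'$. Hence
\[
\kappa(m,m)+\kappa(m+2j,m)=\kappa(m+j,m+j)+\kappa(m+j,m-j),
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{wave}
\varphi(m,k)\le\varphi(m+2j,k)^{1/2}+2\varphi(m+j,k)^{1/2}\qquad(j\in\Z).
\end{equation}

Let $\nu$ be the limit of the spectral measures of $u^*\otimes u$ in the states $\bar\rho_n$. We have $W(m,k)^*\otimes W(m,k)=(e^{i\tau k}u^*\otimes u)^m(w^*\otimes w)^k$. By the Cauchy--Schwarz inequality again,
\[
\limsup_{J\to\infty}\Big(\frac1J\sum_{m=1}^J\varphi(m,k)\Big)^2\le\lim_{J\to\infty}\int\Big|\frac1J\sum_{m=1}^J(e^{i\tau k}z)^m\Big|^2d\nu(z)=\nu(\{e^{-i\tau k}\})=:\nu_k .
\]
Averaging \eqref{wave} over $j$ yields $\varphi(m,k)\le C\nu_k^{1/4}$. The points $e^{-i\tau k}$ are distinct, so $\nu_k\to0$ as $|k|\to\infty$. Since $\varphi(m,k)=\varphi(m,k+jm)$ for all $j$, we get $\varphi(m,k)=0$ whenever $m\ne0$. Finally, \eqref{wave} with $j=1$ gives $\varphi(0,k)=0$ for $k\ne0$.
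\end{proof}

\subsection{Approximate correctors}

The momentum transferred by a kick, its mean, and the averaged evolution of observables are
\[
p=V^*PV-P=-K\cdot a',\qquad v=\E p,\qquad \Phi X=\E\,V^*\Theta(X)V=M^*\Theta X .
\]
For $\chi\in\fH$, let $e=v+\Phi\chi-\chi$. If $(1-|\hat\mu(A)|^2)^{-1/2}e\in\fH$, which requires that $e$ vanish on the row $0$, we define $r=r(K)$ by
\begin{equation}\label{defr}
\Theta r=\big(e^{-iK\cdot A}-\hat\mu(A)\big)\big(1-|\hat\mu(A)|^2\big)^{-1}e,
\end{equation}
the right side being $0$ on the row $0$. By the functional calculus,
\begin{equation}\label{cell}
\E r=0,\qquad \E\,V^*\Theta(r)V=e,\qquad \E\|r\|_2^2=\|(1-|\hat\mu(A)|^2)^{-1/2}e\|_2^2 .
\end{equation}

\begin{proposition}\label{corr}
For every $\eta\in(0,1)$ there is $\chi\in\cP$ for which $r$ is a continuous $\cA$-valued function of $K$ with polynomial growth, $\tr(r)=0$, and
\[
\E\|r\|_2^2\le C\eta^2,\qquad |\langle v,\Theta\chi\rangle|\le C,\qquad \|v\|_2^2+2\operatorname{Re}\langle v,\Theta\chi\rangle\ge-C\eta .
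\]
\end{proposition}

For a formal series $Y$, let $\partial Y=(AY,(1-\Theta)Y)$ and $|Y|_1=\|\partial Y\|_2$. We need the following Liouville property, which is proved in the appendix.

\begin{lemma}\label{liou}
Let $q\in\{0,1\}$ and $\cL=|A|^2+(1-\Theta^{-1})+q(1-\Theta)$. If $|Y|_1<\infty$ and $\cL Y=0$, then $|Y|_1=0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{corr}]
\emph{Step 1: the energy space.} Let $\cD$ be the space of formal series with $|Y|_1<\infty$, modulo those with $|Y|_1=0$. Let $\partial^*(y_1,y_2)=A\cdot y_1+(1-\Theta^{-1})y_2$ and $\mathcal Z=\{y\in\cP^{d+1}:\partial^*y=0\}$. A linear form on $\cP^{d+1}$ that vanishes on $\mathcal Z$ factors through $\partial^*$, and linear forms on $\cP$ are formal series. Hence $\partial\cD=\mathcal Z^\perp$ in $\fH^{d+1}$, and $\cD$ is a Hilbert space. An element orthogonal to $\cP$ satisfies $\partial^*\partial Y=0$. By Lemma \ref{liou} with $q=1$, $\cP$ is therefore dense in $\cD$. Consequently, the dual norm $|e|_{-1}=\sup\{|\langle Y,e\rangle|:Y\in\cP,\ |Y|_1\le1\}$ satisfies
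\begin{equation}\label{dist}
|\partial^*y|_{-1}=\operatorname{dist}(y,\mathcal Z),\qquad y\in\fH^{d+1}.
\end{equation}
We also have $v\in\partial^*\cP^{d+1}$. This follows from Lemma \ref{alg} and the identities
\[
[xx',y]=[x,x'y]+[x',yx],\qquad [\Theta^{-1}a,y]=A\Theta y-(1-\Theta^{-1})A\Theta y .
\]

\emph{Step 2: $(1-\Phi)\cP$ is dense in the dual of $\cD$.} For $X\in\cP$, \eqref{M} gives
\[
2\operatorname{Re}\langle X,(1-\Phi)X\rangle=\|X-\Phi X\|_2^2+\|X\|_2^2-\|\Phi X\|_2^2\ge\|X-\Phi X\|_2^2+c\|A\Theta X\|_2^2 .
\]
Since $\|\Phi X-\Theta X\|_2\le C\|A\Theta X\|_2$, the right side is at least $c|X|_1^2$. Let
\[
\cL_0=1-\Theta+|A|^2,\qquad \cL_1=1-\Phi=1-\Theta+(1-M^*)\Theta,\qquad \cL_t=(1-t)\cL_0+t\cL_1 .
\]
Note that $\cL_0X=\partial^*(AX,-\Theta X)$ and $\operatorname{Re}\langle X,\cL_0X\rangle\ge\frac12|X|_1^2$. By \eqref{leib}, $\|\nabla X\|_2+\|\nabla\Theta X\|_2\le C|X|_1$. With \eqref{M}, we obtain for $t\in[0,1]$
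\[
|\cL_tX|_{-1}\ge c|X|_1,\qquad |(\cL_1-\cL_0)X|_{-1}\le C|X|_1 .
\]
The range of $\cL_0$ is dense by Lemma \ref{liou} with $q=0$. If the range of $\cL_t$ is dense, then $(\cL_1-\cL_0)\cL_t^{-1}$ extends to an operator of norm at most $C/c$ on the dual space. By a Neumann series, the range of $\cL_{t'}$ is then dense for $|t'-t|<c/C$. We reach $t=1$ in finitely many steps.

\smallskip
\emph{Step 3: conclusion.} Choose $\chi\in\cP$ with $|e|_{-1}<\eta$. Then $|\chi|_1\le C|v-e|_{-1}\le C$. Let $\cA_0\subset\cA$ be the set of series with finitely many nonzero rows, each a smooth function of $\vartheta$. Write $M^*-1=A\cdot f(A)$ with $f$ smooth. By \eqref{row} and Step 1, $e=\partial^*y$ with $y=(y_1,y_2)\in\cA_0^d\times\cP$. By \eqref{dist}, we can subtract an element of $\mathcal Z$ and assume that $\|y\|_2<\eta$. Now replace $\chi$ by $\chi-\Theta^{-1}y_2$. We still have $|\chi|_1\le C$, and the residual becomes
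\[
e=A\cdot y_3,\qquad y_3=y_1-f(A)y_2\in\cA_0^d,\qquad \|y_3\|_2\le C\eta .
\]
Hence $\E\|r\|_2^2\le C\eta^2$. On a row $k\ne0$, $\Theta r$ is obtained by multiplying $y_3$ by
\[
t\,\frac{e^{-iK\cdot t}-\hat\mu(t)}{1-|\hat\mu(t)|^2},\qquad t=-2\sin(hk)a'(\vartheta).
\]
This is a smooth function of $\vartheta$, whose derivatives grow polynomially in $K$. Indeed, the singularity at $t=0$ is removable if $d=1$, and $t$ does not vanish if $d=2$. Thus $r$ has the stated regularity, and $\tr(r)=0$.

Finally, $|\langle v,\Theta\chi\rangle|\le(|v|_{-1}+\|v\|_2)|\chi|_1\le C$. Since $Mv=v$ and $v+\Phi\chi=\chi+e$,
\[
\|v\|_2^2+2\operatorname{Re}\langle v,\Theta\chi\rangle=\|\chi+e\|_2^2-\|\Phi\chi\|_2^2\ge2\operatorname{Re}\langle A\chi,y_3\rangle\ge-C\eta .\qedhere
\]
\end{proof}

\section{Back to the kicked rotor}\label{back}

\noindent\textbf{Proof of Theorem \ref{th1}.} The operator $F$ is diagonal in the Fourier basis, and $W(m,k)$ shifts this basis by $m$, up to phases. Part (i) therefore follows from Proposition \ref{heat} and \eqref{transfer}, applied to a fixed Fourier coefficient of the vectors $W(g)\psi_0$.

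For (ii), let $\tn Y=\sup_\omega\E|\omega(Y)|$, where $Y$ is a random element of $\cA$ and $\omega$ runs over the states. This norm is invariant under the $\alpha_s$, and $\tn{Y^*Z}\le\|Y\|_{\rm c}\|Z\|_{\rm c}$. Fix $t\in\R$, on which constants may now depend, and let $\xi=t/\sqrt n$. We shall prove that
\begin{equation}\label{goal}
\lim_{n\to\infty}\tn{G_n^*\alpha(G_n)-e^{-Dt^2/2}}=0 .
\end{equation}
Fix $\eta,\eps\in(0,1)$ and $R\ge1$, and take $\chi,r$ from Proposition \ref{corr}. The constants $C$ below do not depend on $\eta,\eps,R$, but the terms $O(\xi^3)$ and $o(1)$ may.

\smallskip
\emph{Step 1: expansion over one kick.} We have $V^*\alpha(V)=1+i\xi p-\frac12\xi^2(p^2-i\partial_\theta p)+O(\xi^3)$. Hence
\begin{equation}\label{onekick}
V^*\,\Theta\big(1+i\xi(\chi-r)\big)\,\alpha(V)=1+i\xi\chi+i\xi\,\mathsf m+\xi^2\mathsf q+O(\xi^3),
\end{equation}
where the remainders are bounded in operator norm by $|\xi|^3$ times a polynomial in $|K|$, and
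\begin{equation}\label{defm}
\mathsf m=p+V^*\Theta(\chi-r)V-\chi,\qquad \mathsf q=-\tfrac12(p^2-i\partial_\theta p)-V^*\Theta(\chi-r)Vp .
\end{equation}
By \eqref{cell}, $\E\mathsf m=0$. Also $\tr(\mathsf m)=0$ for every $K$. Since $V$ commutes with $p$,
\[
D_\eta:=-2\,\E\,\tr(\mathsf q)=\tfrac12\E|K|^2+2\langle v,\Theta\chi\rangle-2\,\E\langle p,\Theta r\rangle .
\]
As $\|v\|_2^2=\frac12|\bar K|^2$, Proposition \ref{corr} gives
\begin{equation}\label{Deta}
|D_\eta|\le C,\qquad \operatorname{Re}D_\eta\ge\tfrac12\E|K-\bar K|^2-C\eta .
\end{equation}

\emph{Step 2: the forward martingale.} Let $Y_j=\cJ_j(1+i\xi\chi)$, $\kappa=e^{-D_\eta\xi^2/2}$ and $\tilde{\mathsf q}=\mathsf q+D_\eta/2$. An index $j$ on $r,\mathsf m,\tilde{\mathsf q}$ means evaluation at $K_j$. Since $\cJ_j(X)=\cJ_{j-1}(V_j^*\Theta(X)\alpha(V_j))$, \eqref{onekick} gives
\[
Y_j=\kappa Y_{j-1}+i\xi\cJ_j(r_j)+\cJ_{j-1}\big(i\xi\mathsf m_j+\xi^2(\tilde{\mathsf q}_j-\E\tilde{\mathsf q})\big)+\xi^2\cJ_{j-1}(\E\tilde{\mathsf q})+O(\xi^3).
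\]
Multiply by $c_j=\kappa^{n-j}$, which is bounded, and sum over $n_0<j\le n$, where $n_0=\lceil\eps n\rceil$. Evaluated in a state $\omega$, the third terms are martingale differences. The second moment of their sum is at most
\[
\frac Cn\sum_{j<n}\int\E\big|\omega\big(\cJ_j(\mathsf m(K))\big)\big|^2\,d\mu(K)+o(1).
\]
This tends to zero uniformly in $\omega$, by Proposition \ref{self} and dominated convergence. The sum of the fourth terms tends to zero by the same proposition, because $\tr(\E\tilde{\mathsf q})=0$. By \eqref{band}, $\tn{Y_{n_0}-1}\le C\sqrt\eps+o(1)$. We conclude that
\begin{equation}\label{reduced}
\tn{G_n^*\alpha(G_n)-e^{-D_\eta t^2/2}-iG_n^*Z}\le C\sqrt\eps+o(1),
\end{equation}
where $G_n^*Z=\xi\sum_jc_j\cJ_j(r_j)$, that is,
\[
Z=Z'\alpha(G_{n_0}),\qquad Z'=\xi\sum_{n_0<j\le n}c_j\,G_{(j,n]}\,\Theta^j(r_j)\,\alpha(G_{(n_0,j]}).
\]

\emph{Step 3: the backward martingale.} For $j<j'$, the corresponding term of $Z'Z'^*$ is a multiple of
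\[
G_{(j,n]}\,\Theta^j(r_j)\,\alpha(G_{(j,j']})^*\,\Theta^{j'}(r_{j'})^*\,G_{(j',n]}^* .
\]
It depends on $K_j$ only through $r_j$, so it has mean zero. Since $G_{(j,n]}$ has the law of $\Theta^j(G_{n-j})$, \eqref{ergodic} with $Y=\E rr^*$ gives, for $n$ large,
\[
\|\E Z'Z'^*\|\le\frac Cn\sum_{j<n}\|\E\,G_jYG_j^*\|\le C\eta^2 .
\]
The factors are in the wrong order to bound $\|Z\|_{\rm c}$, and this is where the first $n_0$ kicks are used. They are independent of $Z'$, so that by Proposition \ref{heat},
\[
\E|\langle y,Z\rangle|^2=\E|\langle Z'^*y,\alpha(G_{n_0})\rangle|^2\le Cn_0^{-2}\,\E\|Z'^*y\|_2^2\le C\eta^2(\eps n)^{-2}\|y\|_2^2 .
\]
Thus $Z$ is dominated by the constant $C\eta^2(\eps n)^{-2}$. For $L\ge1$, there are at most $CL^2n^2$ points with $|g|_n\le L$. By \eqref{transfer}, the part $Z_L$ of the Fourier series of $Z$ supported on these points satisfies
\begin{equation}\label{ZL}
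\|Z_L\|_{\rm c}\le CL\eta/\eps .
\end{equation}

\emph{Step 4: removing the high frequencies.} Let $\cF$ be the average of $\alpha_s$ against the product of the Fej\'er kernels of orders $\lceil Rn^{1/2}\rceil$ and $\lceil Rn^{3/2}\rceil$. It is a contraction for $\tn\cdot$, it fixes $1$, and it annihilates $W(g)$ when $|g|_n>2R$. The Fej\'er kernel of order $J$ has mass at most $C/(J\delta)$ outside $[-\delta,\delta]$. Hence, by \eqref{band},
\[
\tn{(1-\cF)(G_n^*\alpha(G_n))}\le CR^{-1/2}.
\]
On the other hand, $\cF(G_n^{(l)*}Z)=\cF(G_n^{(l)*}Z_{l+1+2R})$. By \eqref{band} and \eqref{ZL},
\[
\tn{\cF(G_n^*Z)}\le\sum_{l\ge0}\|G_n^{(l)}\|_{\rm c}\,\|Z_{l+1+2R}\|_{\rm c}\le CR\eta/\eps .
\]
Applying $\cF$ in \eqref{reduced}, we arrive at
\[
\limsup_{n\to\infty}\tn{G_n^*\alpha(G_n)-e^{-D_\eta t^2/2}}\le C\big(R^{-1/2}+\sqrt\eps+R\eta/\eps\big).
\]
Let $D$ be a limit point of $D_\eta$ as $\eta\to0$. It does not depend on $t$. Letting $\eta\to0$ along a suitable sequence, and then $\eps\to0$ and $R\to\infty$, proves \eqref{goal}.

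\smallskip
\emph{Step 5: conclusion.} Take first $\omega=\tr$ in \eqref{goal}. The characteristic function of $m/\sqrt n$ under the probability weights $\E|G_n(m,k)|^2$ then tends to $e^{-Dt^2/2}$. Its values at $t$ and $-t$ are conjugate, so $D$ is real, and \eqref{Deta} gives the lower bound on $D$. Since $\E|G_n(g)|^2\le\gamma_n(g)$, the second moments converge too:
\begin{equation}\label{GK}
D=\lim_{n\to\infty}\frac1n\sum_{m,k}m^2\,\E|G_n(m,k)|^2=\lim_{n\to\infty}\frac1n\,\E\|U_n^*PU_n-P\|_2^2 .
\end{equation}
Here we used $U_n^*PU_n-P=G_n^*[P,G_n]$. In particular, $D$ does not depend on $\beta$.

Take next $\omega=\langle\psi_0,\cdot\,\psi_0\rangle$. Since $e^{-i\xi P}\psi_0\to\psi_0$, \eqref{goal} gives $\E|\langle\psi_n,e^{itP/\sqrt n}\psi_n\rangle-e^{-Dt^2/2}|\to0$. By Fourier inversion, (ii) holds for $f\in C_c^\infty(\R)$, and then for $f\in C_c(\R)$. For $\psi_0\in H^s(\T)$, part (i) implies
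\[
\lim_{L\to\infty}\ \sup_n\sum_{|m|>L\sqrt n}\big(1+|m|/\sqrt n\big)^{2s}\,\E|\hat\psi_n(m)|^2=0,
\]
and the general case follows by truncation.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{th2}.} Let $\chi\in\fH$ be such that \eqref{defr} is defined, and let $\mathsf m$ be as in \eqref{defm}. Conjugation by $U_j$ extends to an isometry of $\fH$, and
\[
U_n^*PU_n-P=\sum_{j=1}^nU_{j-1}^*p_jU_{j-1}=\sum_{j=1}^nU_{j-1}^*\mathsf m_jU_{j-1}+\sum_{j=1}^nU_j^*r_jU_j+\chi-U_n^*\chi U_n .
\]
In each of the last two sums, the terms are orthogonal in mean. To see this, integrate over the later kick for the first sum, and over the earlier kick for the second. By \eqref{GK}, $|\sqrt D-(\E\|\mathsf m\|_2^2)^{1/2}|\le(\E\|r\|_2^2)^{1/2}$. With \eqref{cell}, this yields
\begin{equation}\label{stab}
\Big|\sqrt D-\big(\E\|p+e^{iK\cdot A}\Theta\chi-\chi\|_2^2\big)^{1/2}\Big|\le2\,\|(1-|\hat\mu(A)|^2)^{-1/2}e\|_2 .
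\end{equation}

\emph{Weak noise.} Constants now depend only on the law of $\mathsf K$. For $\eps\le\eps_0$ and $|t|\le4$, we have $1-|\hat\mu(t)|^2\ge c\eps^2|t|^2$. Thus \textbf{H} holds, and the lower bound is that of Theorem \ref{th1}. Let $\Phi^0=e^{iK_0\cdot A}\Theta$, which is unitary. By Parseval's identity in $\beta$, the average that defines $\ell^2$ equals $\sum m^2|G_n(m,k)|^2$ for the noiseless rotor, that is, $\|\sum_{j<n}(\Phi^0)^jv\|_2^2$. A weak limit point $\chi$ of the Ces\`aro means of these sums satisfies $\|\chi\|_2\le\ell$ and $v+\Phi^0\chi=\chi$. Then
\[
p+e^{iK\cdot A}\Theta\chi-\chi=-\eps\mathsf K\cdot a'+(e^{i\eps\mathsf K\cdot A}-1)\Phi^0\chi,\qquad e=(\E e^{i\eps\mathsf K\cdot A}-1)\Phi^0\chi .
\]
Since $|\E e^{i\eps\mathsf K\cdot t}-1|\le C\eps^2|t|^2$, \eqref{stab} gives $\sqrt D\le C\eps(1+\ell)$.

\smallskip
\emph{Semiclassical limit.} We multiply $p,v,\chi,e$ by $\tau$ and work in the fixed space $\ell^2(\Z^2)$. Then $p=-\mathsf K\cdot a'$, and \eqref{stab} holds with $\tau\sqrt D$ in place of $\sqrt D$. By \eqref{row}, $e^{iK\cdot A}$ multiplies the row $k$ by
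\[
\exp\big(-ik_\tau\,\mathsf K\cdot a'(\vartheta)\big),\qquad k_\tau=\tfrac2\tau\sin\tfrac{\tau k}2 .
\]
Set $k_0=k$, and write $\Phi_\tau$ for $\Phi$, including $\tau=0$. Identify $W(m,k)$ with $e^{i(m\theta+kI)}$. For $\tau=0$, the operator $e^{iK\cdot A}\Theta$ is then the composition with the classical map, and $\Phi_0$ is the classical Markov operator.

By assumption, $\sup_{|t|\ge1/2}|\E e^{i\mathsf K\cdot t}|<1$. Since $|a'|=1$, the averaged classical kick is a strict contraction on the rows $k\ne0$, uniformly in $k$, and it is the identity on the row $0$. As $\Theta$ moves every $(m,0)\ne0$ out of the row $0$, we get $\|\Phi_0^2\|<1$ on $\ell^2(\Z^2\setminus\{0\})$. So $\chi_0=\sum_{j\ge0}\Phi_0^jv$ converges. The decomposition above, with $r=0$, applies to $I_n-I_0$. It shows that $D_{\rm cl}$ exists, and equals the expectation in \eqref{stab} for $\tau=0$ and $\chi=\chi_0$.

Given $\eta>0$, take $\chi\in\cP$ with $\|\chi-\chi_0\|_2\le\eta$, and let $e_\tau=v+\Phi_\tau\chi-\chi$. The row $0$ of $e_\tau$ is an element of $\cP$ that is independent of $\tau$, has no constant term, and has norm at most $2\eta$. Add it to $\chi$. Then $e_\tau$ vanishes on the row $0$, and $\|\chi-\chi_0\|_2+\|e_0\|_2\le C\eta$. Only finitely many rows now occur in \eqref{stab}. On each of them $k_\tau\to k$, and $1-|\hat\mu(A)|^2\ge c$ for $k\neq0$ and $\tau$ small. Therefore $\limsup_{\tau\to0}|\tau\sqrt D-\sqrt{D_{\rm cl}}|\le C\eta$, and $\eta$ is arbitrary.\qed

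\section{Appendix}

\subsection{Proof of Lemma \ref{alg}}

If $d=2$, the three algebras are equal to $\cP$. The last claim follows from
\begin{equation}\label{ucomm}
(1-e^{-i\tau})u=[w,w^*u]
\end{equation}
and its adjoint.

Let $d=1$ and $\mathsf C(g)=W(g)+W(-g)$. If $km'-mk'=\pm1$, then by \eqref{weyl}, with $\zeta=e^{\pm ih}$,
\[
\mathsf C(g)\mathsf C(g')=\zeta\mathsf C(g+g')+\bar\zeta\mathsf C(g-g'),\qquad \mathsf C(g')\mathsf C(g)=\bar\zeta\mathsf C(g+g')+\zeta\mathsf C(g-g').
\]
Since $\zeta^2\ne\bar\zeta^2$, both $\mathsf C(g\pm g')$ belong to the algebra generated by $\mathsf C(g)$ and $\mathsf C(g')$. This proves the first claim, because $2a=\mathsf C(1,0)$, $2b=\mathsf C(0,1)$ and $2\Theta^{\pm1}a=\mathsf C(1,\pm1)$. Next,
\begin{align*}
[a,W(m,k)]&=-i\sin(hk)\big(W(m+1,k)-W(m-1,k)\big),\\
[b,W(m,k)]&=i\sin(hm)\big(W(m,k+1)-W(m,k-1)\big).
\end{align*}
Following the path $(1,0),(1,2),(-1,2),(-1,0)$, we write $2i\sin\theta=W(1,0)-W(-1,0)$ as a linear combination of three such commutators.

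\subsection{Proof of Lemma \ref{split}}

If $d=2$, then $\|\nabla X\|_2=\|TX\|_2$ and we take $X'=X$. Let $d=1$. A direct computation gives
\[
S_1T_1X=2u\,AX,\qquad S_2T_2X=2w\,BX .
\]
It also shows that each operator of the pair $(S_1,T_2)$ commutes with each operator of the pair $(T_1,S_2)$. Both pairs have the form $(1-\mathsf U,1-\mathsf W)$, with unitaries such that $\mathsf W\mathsf U=\zeta\mathsf U\mathsf W$ and $\zeta=e^{2i\tau}\ne1$. For such a pair,
\begin{equation}\label{bezout}
1-\zeta=(\mathsf W-\zeta)(1-\mathsf U)+(1-\zeta\mathsf U)(1-\mathsf W).
\end{equation}
For the first pair this reads $1=R_1S_1+R_2T_2$, where $R_1,R_2$ are polynomials in $S_1,T_2$. Set $X'=R_1S_1X$ and $X''=R_2T_2X$. Then
\[
T_1X'=R_1S_1T_1X\quad\text{and}\quad S_2X''=R_2S_2T_2X
\]
are bounded in norm by $C\|\nabla X\|_2$. The same is then true of
\begin{align*}
T_1(T_2X')&=T_2T_1X', & S_2(T_2X')&=S_2T_2X-T_2S_2X'',\\
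S_2(S_1X'')&=S_1S_2X'', & T_1(S_1X'')&=S_1T_1X-S_1T_1X' .
\end{align*}
For the second pair, \eqref{bezout} gives $\|Y\|_2\le C\|T_1Y\|_2+C\|S_2Y\|_2$. We apply this to $T_2X'$ and $S_1X''$, and obtain \eqref{spl}. Only algebraic identities were used, so the argument applies to formal series.

We turn to \eqref{sector}. For $y\in\cP$, the adjoint of $[y,\cdot]$ is $[y^*,\cdot]$, and $\|[y,X]\|_2\le C_y\|TX\|_2$. By \eqref{ucomm} and the Jacobi identity,
\[
|\langle Y,AX\rangle|\le C\|TX\|_2\|TY\|_2 .
\]
This settles the case $d=2$, and bounds $\langle Y',AX'\rangle$ when $d=1$. In the latter case, composing the right action of $\cA$ with $\sigma$ leaves $A$ unchanged and exchanges $S$ and $T$. The same argument therefore bounds $\langle Y'',AX''\rangle$. Finally, $2AX'=S_1(u^*T_1X')$ and $S_1$ is normal, so that $2|\langle Y'',AX'\rangle|\le\|S_1Y''\|_2\|T_1X'\|_2$. The term $\langle Y',AX''\rangle$ is treated by symmetry.

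\subsection{Proof of Lemma \ref{liou}}

If $d=2$, then $|A|^2$ is the multiplication by $4\sin^2(hk)$, and $\cL$ acts on each column separately. For $m\ne0$, the quantity $\sin^2(hk)+\sin^2(h(k-m))$ is bounded below in $k$, so the column $m$ of $Y$ is in $\ell^2$. Taking the inner product of the equation with this column shows that its energy is zero. On the column $0$, the equation reads $\sin^2(hk)Y(0,k)=0$. Hence $|Y|_1=0$.

Let now $d=1$. Then $-\cL$ generates a Markov chain $(g_t)$ on $\Z^2\setminus\{0\}$. It jumps from $(m,k)$ to each of $(m\pm2,k)$ at rate $\sin^2(hk)$, to $(m,k+m)$ at rate $1$, and to $(m,k-m)$ at rate $q$. The adjoint $-\cL^*$ generates the same chain with the last two rates exchanged.

\smallskip
\emph{Step 1: behavior on the columns $m_0=1,2$.} Let $Y$ be any formal series with $|Y|_1\le1$. Call $m\ge1$ good if $|1-e^{i\tau m}|\ge\frac12|1-e^{2i\tau}|$. Then $1$ and $2$ are good, and so is at least one of $m$ and $m+2$. The operator $T_2$ multiplies the column $m$ by $1-e^{i\tau m}$, and $(S_1Y)(m,k)=Y(m,k)-Y(m-2,k)$. By \eqref{spl}, for good $m\equiv m_0$ modulo $2$,
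\[
\|Y(m,\cdot)-Y(m_0,\cdot)\|_{\ell^2}\le C\sqrt m .
\]
Let $y_m(x)=\sum_kY(m,k)e^{ikx}$, a distribution on $\T$. The bound on $(1-\Theta)Y$ gives $\|(1-e^{imx})y_m\|_{L^2}\le1$. In particular, $y_{m_0}$ coincides with a function $\tilde y$ away from the zeros of $1-e^{im_0x}$. Let $E_\eps$ be the set of points whose distance to these zeros is between $\eps$ and $2\eps$. For small $\eps$, choose a good $m\equiv m_0$ modulo $2$ that is comparable to $\eps^{-2/3}$. Then $|1-e^{imx}|\ge cm\eps$ on $E_\eps$, and
\[
\|\tilde y\|_{L^2(E_\eps)}\le C\big(\sqrt m+(m\eps)^{-1}\big)\le C\eps^{-1/3},\qquad \|\tilde y\|_{L^1(E_\eps)}\le C\eps^{1/6}.
\]
Summing over dyadic $\eps$ gives $\|\tilde y\|_{L^1}\le C$. The distribution $y_{m_0}-\tilde y$ is annihilated by $1-e^{im_0x}$. Thus $Y(m_0,\cdot)$ is the sum of an $m_0$-periodic sequence and of a sequence that is bounded by $C$ and tends to zero. In particular,
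\begin{equation}\label{point}
|Y(m_0,k)|\le C|Y|_1\qquad\text{if }Y\in\ell^2(\Z^2).
\end{equation}

\emph{Step 2: the chain.} The chain preserves the three classes $\{m\text{ odd}\}$, $\{m\text{ even},\ k\text{ odd}\}$ and $\{m,k\text{ even}\}$. Let $m_0=1$ for the first class and $m_0=2$ for the other two. The chain makes infinitely many horizontal jumps. Indeed, their rate is positive on the column $0$. On a column $m\ne0$, at least one of two values of $k$ that differ by $m$ satisfies $|\sin(hk)|\ge\frac12|\sin(hm)|$. The horizontal jumps have independent symmetric signs, so the chain visits the column $m_0$ at arbitrarily large times. The same holds for the adjoint chain. Hence every site can be reached from the column $m_0$ of its class.

Let $g_0$ be on that column. For $\lambda>0$, let $f_\lambda(g)=\int_0^\infty e^{-\lambda t}\,\mathbb P(g_t=g)\,dt$, which is summable and solves $(\lambda+\cL^*)f_\lambda=\delta_{g_0}$. By \eqref{point},
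\[
\tfrac12|f_\lambda|_1^2\le\langle f_\lambda,\cL^*f_\lambda\rangle\le f_\lambda(g_0)\le C|f_\lambda|_1,
\]
so that $f_\lambda(g_0)\le C$. By the maximum principle for $\cL^*$, $f_\lambda\le f_\lambda(g_0)$. Letting $\lambda\to0$, we see that the expected time spent at any site is at most $C$. In particular the chain is transient.

\smallskip
\emph{Step 3: conclusion.} Let $|Y|_1<\infty$ and $\cL Y=0$. Subtracting a constant on each class changes neither $\partial Y$ nor the equation. By Step 1, we may thus assume that $Y(1,k)$ and $Y(2,k)$ tend to zero as $|k|\to\infty$. The process $Y(g_t)$ is a local martingale. By Step 2, its expected total quadratic variation is at most $C|Y|_1^2$, so it is a martingale that converges almost surely and in $L^2$. The chain is transient and keeps returning to the column $m_0$, so the limit is zero. Hence $Y(g_t)=0$ almost surely for every $t$. It follows that $Y$ vanishes on $\Z^2\setminus\{0\}$, and $|Y|_1=0$.

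\end{document}
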